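\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\defini}{\textbf}

\title{A short proof of the strict monotonicity of $p_c$\\ under covering maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Martineau and Severo that a covering
map $\G\to\Hh$ forces, under mild conditions, the strict inequality
$p_c(\G)<p_c(\Hh)$ between bond percolation thresholds. The hypotheses are
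exactly theirs, the gap is explicit, and their strict inequality for $p_u$
follows as well.

We replace each edge by two independent arcs and cut $\Hh$ into bounded cells.
A cell that is open inside but has no open exit is useless in $\Hh$, whereas
in $\G$ all its exits can be tried a second time. This turns the worst state
of a cell into the best one, which pays for a small increase of $p$.
\end{abstract}

\section{Introduction}

In Bernoulli percolation on a graph $\G$, the edges are open with probability
$p$, independently of one another, and one studies the \defini{clusters}
formed by the open edges. The model goes back to \cite{BH}, and
\cite{Gri,LP} are standard references. Infinite clusters are almost surely
absent when $p$ is below the \defini{critical parameter} $p_c(\G)$, and almost
surely present when $p$ is above it. Benjamini and Schramm \cite{BS} examined
how this parameter responds to taking quotients.

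\paragraph{Setting of \cite{BS}}
Suppose that a group $\Gamma$ acts on $\G$ by automorphisms. The
\defini{quotient} $\G/\Gamma$ has the orbits as vertices, two different orbits
being adjacent when they contain adjacent vertices. The action is
\defini{free} when all vertex stabilisers are trivial. A graph whose
automorphism group has finitely many vertex orbits is called
\defini{quasi-transitive}. By reproducing in $\G$ the exploration of a cluster
of the quotient, Benjamini and Schramm obtained $p_c(\G)\leq p_c(\G/\Gamma)$,
and they raised the problem of strictness.

\begin{question}[Benjamini--Schramm]\label{quest}
Is the inequality strict when $\Gamma$ is nontrivial and acts freely, both
graphs are quasi-transitive, and $p_c(\G)<1$?
\end{question}

Martineau and Severo \cite{MS} showed that it is, by proving
Theorem~\ref{thm:main} below. They introduce an auxiliary model on the smaller
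graph $\Hh$, in which a fully open ball sometimes receives a bonus of extra
connections, and they make two comparisons. The first lifts the auxiliary
model to $\G$. Since the balls overlap, each edge is split into parallel
copies, and the exploration keeps track of the copies already spent. The
second shows that the bonus is worth an increase of $p$. It uses the
differential inequalities of Aizenman and Grimmett \cite{AG} and a surgery
around pivotal edges. This proof is extended to weighted graphs in \cite{LXZ}.
Martineau, Poudevigne and Rax \cite{MPR} found another proof, in which
couplings built from exploration algorithms take the place of the differential
inequalities.

We keep the two comparisons, but choose an auxiliary model for which both are
short. We replace each edge by two independent arcs, cut $\Hh$ into bounded
cells, and give each arc to the cell of its tail. A cell is a \emph{trap} if
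it is open inside and its exits are closed, and the bonus opens the exits of a
trap. Orienting the edges has two effects. First, distinct cells share no arc,
either in $\Hh$ or above it in $\G$. The lift is then just the exploration of
\cite{BS} with one more rule. Second, a trap can be entered but never left, so
the bonus turns the worst state of a cell into the best one. The second
comparison then reduces to the one-line estimate~\eqref{eq:cell} on a single
cell, and needs no differential inequality, surgery or exploration.

Several ingredients are borrowed. The overall plan, and the use of two
disjoint lifts to try a closed edge again, come from \cite{MS}. To our
knowledge, the idea of granting one bonus per cell, rather than one per ball,
is due to \cite{MPR}. The equivalence between edges and pairs of arcs is
classical, as is the comparison of product measures one factor at a time
\cite{FH,McD}. Paying for a change of parameter with one exceptional state of
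a finite block is close to a coupling of de Lima, Rolla and Valesin
\cite{LRV}.

\section{Definitions and results}

We use the vocabulary of \cite{MS}. The results of this section are theirs,
apart from the formula for the gap.

\paragraph{Convention}
All graphs are simple, non-empty, connected and locally finite. We write $d$
for the graph distance and $B_r(x)$ for the closed ball of radius $r$ around
$x$. Paths may intersect themselves and may have length zero. As in \cite{MS},
thresholds refer to \emph{bond} percolation. They equal $1$ for finite graphs.

\medskip

A $1$-Lipschitz map $\pi:V(\G)\to V(\Hh)$ is a \defini{weak covering map} if,
for all $x$, each neighbour of $\pi(x)$ is the image of some neighbour of $x$.
Such a map sends $B_r(x)$ onto $B_r(\pi(x))$. A \defini{lift} of a subtree
$\mathcal T$ of $\Hh$ is a subtree of $\G$ that $\pi$ maps isomorphically onto
$\mathcal T$. Proceeding edge by edge, one can lift $\mathcal T$ through any
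vertex of $\pi^{-1}(V(\mathcal T))$. We say that $\pi$ has
\begin{itemize}
\item the \defini{disjoint tree-lifting property} if any two distinct vertices
above the same vertex of a subtree $\mathcal T$ lie respectively on two
vertex-disjoint lifts of $\mathcal T$;
\item \defini{tame fibres} if, for some integer $R\geq 1$, each vertex of $\G$
is within distance $R$ of another vertex of its own fibre.
\end{itemize}
Given such an $R$ and a bound $D\geq 2$ on the degrees of $\Hh$, set
\[
N:=D^{2R+2},\qquad M:=(3R+1)N,\qquad \delta(p):=\frac{p^{M+N}(1-p)^N}{N}.
\]
For $p\in(0,1)$, we have $p<p+\delta(p)<1$.

\begin{thm}\label{thm:main}
Suppose that $\pi:V(\G)\to V(\Hh)$ is a weak covering map between
bounded-degree graphs, that it has tame fibres and the disjoint tree-lifting
property, and that $p_c(\G)<1$. Then
\[
p_c(\Hh)\ \geq\ p_c(\G)+\delta(p_c(\G))\ >\ p_c(\G).
\]
\end{thm}

\begin{coro}\label{coro:answer}
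The answer to Question~\ref{quest} is positive.
\end{coro}

A weak covering map is \defini{strong} if, for all $x$, each neighbour of
$\pi(x)$ is the image of exactly one neighbour of $x$.

\begin{coro}\label{coro:strong}
For a strong covering map, the disjoint tree-lifting assumption can be omitted
from Theorem~\ref{thm:main}.
\end{coro}

The \defini{uniqueness parameter} $p_u$ of a quasi-transitive graph is the
infimum of those $p$ for which there is almost surely exactly one infinite
cluster.

\begin{thm}\label{thm:pu}
Suppose that $\pi:V(\G)\to V(\Hh)$ is a non-injective weak covering map
between quasi-transitive graphs, that it has the disjoint tree-lifting
property and fibres of bounded diameter, and that $p_u(\G)<1$. Then
$p_u(\G)<p_u(\Hh)$.
\end{thm}

\paragraph{Structure of the paper}
After brief comments on the hypotheses, Section~\ref{sec:main} defines the
auxiliary model and deduces Theorem~\ref{thm:main} from two propositions,
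which are proved in Sections~\ref{sec:one} and~\ref{sec:two}. These three
sections contain the whole proof. The corollaries are treated in
Section~\ref{sec:coro}, and $p_u$ in Section~\ref{sec:pu}.

\section{On the hypotheses}

Examples in \cite{MS} show that each assumption in Question~\ref{quest} is
needed, and that tameness cannot be weakened to the absence of one-point
fibres. In our proof of Theorem~\ref{thm:main}, tameness and disjoint lifting
enter only through Lemma~\ref{lem:detour}, and the degree bound on $\G$ serves
only to ensure that $p_c(\G)>0$.

Martineau and Severo state their results for bond percolation and remark that
their method adapts to site percolation. Like \cite{MPR}, we treat bond
percolation only.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We may assume that $\Hh$ is infinite, since otherwise $p_c(\Hh)=1$. Fix
$p\in(0,1)$, and set $s:=p^M$ and $q:=p+\delta(p)$.

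\paragraph{Arcs}
An \defini{arc} is an ordered pair $(u,v)$ of adjacent vertices, with tail $u$
and head $v$. In \defini{arc percolation}, all arcs are open independently
with probability $p$. We write $\Pp_p$ for both bond and arc percolation, on
either graph. The event that an open path leads from $x$ to a set $W$ is
denoted by $x\leftrightarrow W$ for edges, and by $x\to W$ for arcs, which
must be crossed from tail to head.

\begin{lemma}\label{lem:arcs}
On any graph, $\Pp_p[x\leftrightarrow W]=\Pp_p[x\to W]$.
\end{lemma}

\begin{proof}
Enumerate the edges and start from $S=\{x\}$. Repeatedly test the first
untested edge $\{u,v\}$ with $u\in S$ and $v\notin S$, and add $v$ to $S$ if
the result is ``open''. The test reads the state of $\{u,v\}$ in one model and
that of $(u,v)$ in the other. In both, it reads a fresh Bernoulli variable of
parameter $p$, so $S$ evolves with the same law. In both, $S$ increases to the
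set of vertices accessible from $x$.
\end{proof}

\paragraph{Cells}
Choose a maximal set of vertices of $\Hh$ at mutual distances greater than
$2R$. Call them \defini{centres} and enumerate them. Assign each vertex to the
first of its nearest centres. The vertices assigned to a centre $z$ form its
\defini{cell} $C$. Separation and maximality give
\[
B_R(z)\subset C\subset B_{2R}(z).
\]
Any geodesic from $z$ to a vertex $u\in C$ stays in $C$, because a centre
preferred to $z$ by a vertex of the geodesic would also be preferred by $u$.
In particular, $C$ is connected. The \defini{arcs of $C$} are those with tail
in $C$, and there are at most $N$ of them. Those whose head is outside $C$ are
its \defini{exits}.

\paragraph{The $(p,s)$-model}
Perform arc percolation of parameter $p$ on $\Hh$. Call a cell a \defini{trap}
if its exits are closed and all its other arcs are open. Toss for each cell an
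independent coin with success probability $s$. The \defini{bonus} consists in
opening all the exits of every trap whose coin is successful. Let $\Pp_{p,s}$
be the law of the resulting configuration of arcs. Under $\Pp_{p,s}$, as under
$\Pp_q$, the configurations of the different cells are independent.

\begin{prop}\label{prop:one}
For every $x\in V(\G)$ and every $W\subset V(\Hh)$,
\[
\Pp_p[x\to\pi^{-1}(W)]\ \geq\ \Pp_{p,s}[\pi(x)\to W].
\]
\end{prop}

\begin{prop}\label{prop:two}
For every $o\in V(\Hh)$ and every union of cells $W$,
\[
\Pp_{p,s}[o\to W]\ \geq\ \Pp_q[o\to W].
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two propositions and Lemma~\ref{lem:arcs}, for every $x\in V(\G)$ and
every union of cells $W$,
\begin{equation}\label{eq:main}
\Pp_p[x\leftrightarrow\pi^{-1}(W)]\ \geq\
\Pp_{p+\delta(p)}[\pi(x)\leftrightarrow W].
\end{equation}
Let $0<p<p_c(\G)$, and take for $W$ the union of the cells that miss
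$B_n(\pi(x))$. Then $\pi^{-1}(W)$ misses $B_n(x)$, so the left-hand side tends
to $0$ as $n\to\infty$. The complement of $W$ is finite, so the right-hand
side is at least the probability that the cluster of $\pi(x)$ is infinite.
This probability thus vanishes, and $p+\delta(p)\leq p_c(\Hh)$. Now let $p$
increase to $p_c(\G)$, which is positive as $\G$ has bounded degree, and less
than $1$ by assumption.
\end{proof}

\section{Proof of Proposition~\ref{prop:one}}\label{sec:one}

The following lemma provides the second attempt at a closed exit.

\begin{lemma}\label{lem:detour}
Let $(u,v)$ be an exit of a cell $C$ with centre $z$, and let
$\bar z\in\pi^{-1}(z)$ and $\bar u\in\pi^{-1}(u)$. There is a path of length
at most $3R+1$ from $\bar z$ to $\pi^{-1}(v)$ whose vertices, except the last,
lie in $\pi^{-1}(C)$, and whose last arc does not start at $\bar u$.
\end{lemma}

\begin{proof}
By tameness, a path of length at most $R$ joins $\bar z$ to another vertex
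$z'$ of its fibre. Its image lies in $B_R(z)\subset C$. A geodesic from $z$ to
$u$ lies in $C$, has length at most $2R$, and has two disjoint lifts starting
at $\bar z$ and $z'$. One of them ends at a vertex $u'\neq\bar u$. We can
therefore walk from $\bar z$ to $u'$ inside $\pi^{-1}(C)$ in at most $3R$
steps. Finish by stepping from $u'$ to a neighbour above $v$.
\end{proof}

\paragraph{Exploring the $(p,s)$-model}
Initially, only $\pi(x)$ is \defini{reached}. We allow two kinds of queries.
\begin{itemize}
\item[(A)] Once the tail of an arc is reached, we may ask whether this arc was
open before the bonus. If so, its head is reached.
\item[(B)] Once all the arcs of a cell have been queried and show it to be a
trap, we may ask whether its coin is successful. If so, the heads of all its
exits are reached.
\end{itemize}
Enumerate the possible queries, and always make the first allowed query not
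yet made. Every query that becomes allowed is then eventually made.

Let $S$ be the set of vertices eventually reached. If $S$ meets a trap, then
it contains it, since cells are connected, and so the coin of this trap is
queried. Hence no open arc leaves $S$, even after the bonus, and
$S=\{v:\pi(x)\to v\}$. The law of $S$ is determined by the following property.
\begin{itemize}
\item[($*$)] Given all previous answers, the next answer is positive with
probability $p$ for a query (A), and with probability $s$ for a query (B).
\end{itemize}

\paragraph{Answering the queries from $\G$}
We run the same exploration, but produce the answers by revealing an arc
percolation of parameter $p$ on $\G$. When a vertex $u$ is first reached, it
receives a permanent \defini{representative} $\bar u\in\pi^{-1}(u)$ such that
$x\to\bar u$. The representative of $\pi(x)$ is $x$. All choices below follow
a fixed enumeration of the finite paths of $\G$.

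\smallskip
\emph{Query (A) about an arc $(u,v)$.} Choose a neighbour $y$ of $\bar u$
above $v$. The arc $(\bar u,y)$ is still unrevealed. Indeed, earlier queries
(A) revealed lifts of other arcs, and earlier queries (B) revealed only arcs
with tail above a cell whose arcs had all been queried. Reveal $(\bar u,y)$,
and answer positively if it is open. In that case, if $v$ is newly reached,
set $\bar v:=y$.

\smallskip
\emph{Query (B) about a cell $C$ with centre $z$.} All vertices of $C$ have
representatives. For each exit $(u,v)$, choose a path as in
Lemma~\ref{lem:detour}. All arcs of these paths have their tail above $C$, and
so far such arcs have been revealed only by queries (A). As $C$ is a trap,
those found closed go from a representative to the complement of
$\pi^{-1}(C)$. By Lemma~\ref{lem:detour}, our paths contain no arc of this
form. Each of their arcs is therefore either known to be open or unrevealed.

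Let $k\leq(3R+1)N=M$ be the number of unrevealed ones. Reveal them, and toss
$M-k$ additional independent coins with success probability $p$. Answer
positively if the $k$ arcs are open and the $M-k$ coins are successful, which
has conditional probability $p^M=s$. In that case all the chosen paths are
open, and each newly reached vertex is represented by the endpoint of one of
them.

\smallskip
These answers satisfy ($*$), so $S$ has the same law as in the $(p,s)$-model.
If $S$ contains some $w\in W$, then $x\to\bar w\in\pi^{-1}(W)$. This proves
Proposition~\ref{prop:one}.\qed

\section{Proof of Proposition~\ref{prop:two}}\label{sec:two}

Enumerate the cells disjoint from $W$, and let $\Ee_n$ be the event that an
open path leads from $o$ to $W$ using only arcs of the first $n$ of them. A
path can be stopped at its first visit to $W$, so $\Ee_n$ increases to
$\{o\to W\}$. It thus suffices to show that
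$\Pp_{p,s}[\Ee_n]\geq\Pp_q[\Ee_n]$.

Change the laws of these cells from $\Pp_q$ to $\Pp_{p,s}$, one cell at a
time. By independence, when treating a cell $C$ we may freeze the arcs of all
other cells. Then $\Ee_n$ becomes an increasing event $\Ee$ depending only on
the arcs of $C$, and we must check that $\Pp_{p,s}[\Ee]\geq\Pp_q[\Ee]$.

We may assume that $\Ee$ is neither impossible nor certain. Then $\Ee$ holds
when all arcs of $C$ are open. It fails when $C$ is a trap: an open path
ending in $W$ could not visit $C$, since it could not leave it, and such a
path would make $\Ee$ certain. The bonus therefore moves a mass
$s\,\Pp_p[C\text{ is a trap}]\geq s\,p^N(1-p)^N=N(q-p)$ into $\Ee$, and moves
nothing out of it. Hence
\begin{equation}\label{eq:cell}
\Pp_{p,s}[\Ee]\ \geq\ \Pp_p[\Ee]+N(q-p)\ \geq\ \Pp_q[\Ee].
\end{equation}
The last inequality holds because, in the standard coupling of $\Pp_p$ and
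$\Pp_q$, each of the at most $N$ arcs of $C$ takes two different states with
probability $q-p$.\qed

\section{Deriving the corollaries from Theorem~\ref{thm:main}}\label{sec:coro}

Corollary~\ref{coro:strong} follows from the first lemma below.
Corollary~\ref{coro:answer} follows from the two together, since
quasi-transitive graphs have bounded degree and the quotient map of a
nontrivial free action is not injective. Both lemmas appear in \cite{MS}. We
repeat the argument given there for the first, and prove the second by a
direct count.

\begin{lemma}
Quotient maps of free actions, and strong covering maps, are weak covering
maps with the disjoint tree-lifting property.
\end{lemma}

\begin{proof}
A quotient map is $1$-Lipschitz, and an edge between two orbits can be
translated so as to start at any vertex of the first. It is thus a weak
covering map. In both cases, let $x\neq y$ lie above the same vertex of a
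subtree $\mathcal T$, and let $\mathcal T_x$ be a lift through $x$. Recall
that a lift meets each fibre at most once.

For a free action, write $y=gx$. Then $g\mathcal T_x$ is a lift through $y$.
It is disjoint from $\mathcal T_x$, because $g$ preserves every fibre and
fixes no vertex. For a strong covering map, take any lift $\mathcal T_y$
through $y$. A vertex common to $\mathcal T_x$ and $\mathcal T_y$ would have
the same neighbours in both. By connectedness the two lifts would coincide,
contradicting $x\neq y$.
\end{proof}

\begin{lemma}
Between quasi-transitive graphs, a non-injective weak covering map
$\pi:V(\G)\to V(\Hh)$ with the disjoint tree-lifting property has tame fibres.
\end{lemma}

\begin{proof}
Fix $a\neq b$ with $\pi(a)=\pi(b)$. Choose one vertex in each orbit of
$\mathrm{Aut}(\G)$, and $k$ so large that the $k$-balls around these vertices
all contain $a$ and $b$. Each of these balls is strictly larger than its
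image, which is a $k$-ball of $\Hh$. So, if $\beta$ is the least cardinality
of a $k$-ball of $\Hh$, every $k$-ball of $\G$ has more than $\beta$ vertices.
As $\Hh$ is quasi-transitive, there is an $m$ such that each of its vertices
is within distance $m$ of some $u$ with $|B_k(u)|=\beta$.

Given $x\in V(\G)$, we can thus find $x'\in B_m(x)$ with
$|B_k(\pi(x'))|=\beta<|B_k(x')|$. Hence $B_{m+k}(x)$ contains two distinct
vertices $y_1,y_2$ of one fibre. Lift a geodesic from $\pi(y_1)$ to $\pi(x)$
disjointly from $y_1$ and $y_2$. The two endpoints are distinct, lie in the
fibre of $x$, and belong to $B_{2(m+k)}(x)$. One of them differs from $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:pu}}\label{sec:pu}

As suggested in \cite{MS}, we use the following theorem of Lyons and Schramm
\cite{LS} and Tang \cite{Tang}: on every infinite quasi-transitive graph,
\[
p_u=\inf\Big\{p:\ \inf_{x,y}\Pp_p[x\leftrightarrow y]>0\Big\}.
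\]
Here $\G$ is infinite because $p_u(\G)<1$, and so is $\Hh$ because the fibres
are finite. Some fibre has at least two vertices, hence all do, by disjoint
lifting of paths. The fibres are therefore tame, with $R$ any bound on their
diameters, and \eqref{eq:main} holds for all $p\in(0,1)$.

Suppose that $q=p+\delta(p)>p_u(\Hh)$, so that
$c:=\inf_{u,v\in V(\Hh)}\Pp_q[u\leftrightarrow v]>0$. Let $x,y\in V(\G)$, and
let $C$ be the cell containing $\pi(y)$. Since
$C\subset B_{4R}(\pi(y))=\pi(B_{4R}(y))$, we have
$\pi^{-1}(C)\subset B_{5R}(y)$. By \eqref{eq:main} with $W=C$ and the Harris
inequality (increasing events are positively correlated),
\[
\Pp_p[x\leftrightarrow y]\ \geq\
c\ \Pp_p[\text{all edges inside }B_{5R}(y)\text{ are open}].
\]
The right-hand side is bounded away from $0$ uniformly in $y$, so
$p\geq p_u(\G)$. In other words, $p+\delta(p)\leq p_u(\Hh)$ whenever
$0<p<p_u(\G)$. Letting $p$ increase to $p_u(\G)\in(0,1)$ completes the
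proof.\qed

\end{document}
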